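# A short proof of the structure theorem for (3,3)-looms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Berger, Briggs, Guo and Zerbib proved that every (3,3)-loom has nine vertices, that both of its members have perfect matchings, and that exactly two (3,3)-looms are indecomposable. We give a short proof from the definitions. The first two statements follow from one argument without cases. The classification is read off from the three 3×3 matrices with entries 0, 1, 2 and all line sums 3.

## 1. Introduction

All hypergraphs are finite and nonempty. A *cover* of a hypergraph is a set meeting every edge. We write τ, τ\* and ν for the covering, fractional covering and matching numbers.

An *(r,s)-loom* is a pair (A,B), with A an r-uniform and B an s-uniform hypergraph, such that:

- |a∩b| = 1 for all a∈A and b∈B (*orthogonality*);
- each of A and B is the set of all minimum covers of the other.

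In particular, either member determines the loom. We write V for the set of all vertices of A∪B.

Let (A₁,B₁) and (A₂,B₂) be looms on disjoint vertex sets, with A₁ and A₂ of equal uniformity. Their *composition* is (A₁∪A₂, B₁∗B₂), where

B₁∗B₂ = {b₁∪b₂ : b₁∈B₁, b₂∈B₂}.

The same construction with the two coordinates interchanged is also called a composition. A loom is *decomposable* if it is a composition. One member of a decomposable loom is therefore disconnected.

### Previous results

Looms were introduced by Aharoni, Berger, Briggs, Guo and Zerbib [1]. They conjectured that every (r,s)-loom satisfies τ\*(A) = s and τ\*(B) = r. They showed that this would imply the Gyárfás–Lehel conjecture: two cross-intersecting r-partite hypergraphs with the same sides have a common cover of size at most 2r−2. Chen, Fujita, Gyárfás, Lehel and Tóth [2] proved the latter conjecture for r ≤ 5.

The main structural result of [1] is the following theorem, which combines Theorem 8.1, Corollary 8.2 and Theorem 8.3 of that paper. The looms 𝕃₃,₃ and 𝕍₃,₃ are defined in Section 3.

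**Theorem [1].** *Let (A,B) be a (3,3)-loom.*

1. *If a, a′ are disjoint edges of A, then V∖(a∪a′) ∈ A, and likewise for B. Moreover |V| = 9 and ν(A) = ν(B) = τ\*(A) = τ\*(B) = 3.*
2. *The loom is indecomposable if and only if it is isomorphic to 𝕃₃,₃ or 𝕍₃,₃.*

The proof in [1] is the only one I know of. For part 1, it proves a lemma on nested stars and the equivalence of three forms of the statement. It then considers the largest size k of a union of three edges, and excludes k = 8 and k = 7 separately. For part 2, it first shows that every loom with a disconnected member is decomposable. It then fixes one perfect matching from each member and reconstructs the loom edge by edge, in a case analysis three levels deep.

### What is new

The theorem is due to [1]. The contribution here is a simpler proof, which uses no outside result.

- For part 1, we show directly that the complement of two disjoint edges is an edge. There is no extremal parameter and no case distinction.
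- For part 2, we take two edge-disjoint perfect matchings from the *same* member. Their intersection matrix has only three possible forms. Two forms give the two looms, and the third forces decomposability. This replaces the edge-by-edge reconstruction, and the general decomposition lemma is not needed.

Sections 2–4 contain the whole proof, including the verification that the two examples are looms. Section 5 recovers the description of (r,2)-looms, which accounts for the decomposable (3,3)-looms, and the application to the Gyárfás–Lehel conjecture. We do not treat the general constructions of [1], and we claim no new case of either conjecture.

## 2. Proof of part 1

An *A-edge* is an edge of A, and similarly for B. We begin with two observations from [1]. Both also hold with A and B interchanged.

*In any loom, every vertex lies in a B-edge.* Otherwise, deleting it from an A-edge would give a smaller cover of B.

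*In a (3,3)-loom, every A-edge is disjoint from some A-edge.* Otherwise it would cover A and so belong to B. It would then meet itself in three vertices, against orthogonality.

Now let a, a′∈A be disjoint, and choose disjoint b, b′∈B. Put

X = V∖(a∪a′), Y = V∖(b∪b′), K = (a∪a′)∩(b∪b′) = V∖(X∪Y).

Orthogonality gives |K| = 4 and |X∖Y| = 2. It also shows that every B-edge has exactly one vertex in X, and every A-edge has exactly one vertex in Y.

We use the following exchange, a variant of the one behind the star lemma of [1].

> (∗) For y∈Y, the B-edges through y have no common vertex outside Y.

Indeed, suppose q is such a vertex, and take an A-edge e through y. Then (e∖{y})∪{q} covers B, so it is an A-edge. But it misses Y, a contradiction.

**Claim.** |X∩Y| ≤ 1.

*Proof.* Suppose that w, w′ are distinct vertices of X∩Y, and let e be an A-edge through w. Then e∩Y = {w}, so w′∉e and e∖X ⊆ K. A B-edge through w′ has no other vertex in X, so it meets e inside e∖X. By (∗), applied to w′, this requires |e∖X| ≥ 2. Hence e consists of w and two vertices of K.

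By symmetry, every B-edge f through w also consists of w and two vertices of K. Since e∩f = {w} and |K| = 4, we get f = {w}∪(K∖e). So only one B-edge passes through w, contradicting (∗). ∎

Thus X is a cover of B with at most three vertices, and therefore X∈A. It follows that {a, a′, X} is a perfect matching and |V| = 9. Finally,

3 ≤ ν(A) ≤ τ\*(A) ≤ τ(A) = 3.

The same holds for B. This proves part 1, and shows that every edge lies in a perfect matching of its own hypergraph.

## 3. The two examples

An *array* is a placement of nine vertices in the cells of a 3×3 table so that each row and each column contains three vertices. A cell may be empty or contain several vertices. Rows and columns are called *lines*. A *diagonal* is a triple with one vertex in each row and one in each column. A set of at most three vertices meets all six lines if and only if it is a diagonal.

**The loom 𝕃₃,₃.** Take the array ℤ₃×ℤ₃, with one vertex in each cell. Let A consist of the six lines x = c and y = c. Let B consist of the six diagonals, which are the sets x+y = c and x−y = c. The permutation (x,y) ↦ (x+y, x−y) interchanges A and B.

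**The loom 𝕍₃,₃.** We keep the vertex labels of [1] and write 147 for {1,4,7}. Take the array

$$
\begin{array}{|c|c|c|}\hline
3,6 & 8 & \\ \hline
9 & 5 & 1\\ \hline
 & 2 & 4,7\\ \hline
\end{array}
\tag{1}
$$

Let B consist of its eight diagonals:

$$
\{1,2,x\},\qquad \{8,9,y\},\qquad \{5,x,y\}\qquad (x\in\{3,6\},\ y\in\{4,7\}).
\tag{2}
$$

Let A consist of the six lines together with 158 and 259. These two triples, like the lines, meet each set in (2) exactly once. The permutation (1 3 8 4)(2 6 9 7) interchanges A and B, since its cycles on the sixteen edges are

(147, 123, 368, 489), (247, 126, 369, 789), (159, 357, 258, 456), (158, 345), (259, 567).

**Both pairs are indecomposable looms.** In each example the pair is orthogonal, A contains all lines, and B consists of all diagonals. So B is exactly the set of minimum covers of A. The lines also show that A is connected. The interchanging permutation gives both statements with A and B reversed, as required.

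The two looms are not isomorphic, since their members have six and eight edges respectively.

## 4. Proof of part 2

Let (A,B) be an indecomposable (3,3)-loom. Call an edge *isolated* if it is disjoint from all other edges of its own hypergraph.

**Step 1. Neither member has an isolated edge.**

Suppose a∈A is isolated. Let A′ = A∖{a}, let B′ be the set of minimum covers of A′, and let S consist of the three singletons in a. Then B = S∗B′, so B′ is 2-uniform and orthogonal to A′. A subset of V∖a covers B′ exactly when it covers B, so the minimum covers of B′ are the edges of A′. Hence (A,B) is the composition of the (3,1)-loom ({a},S) and the (3,2)-loom (A′,B′), a contradiction.

**Step 2. Each member has two perfect matchings with no common edge.**

Every edge lies in a perfect matching, and no edge is isolated. So A has two distinct perfect matchings M and M′. Suppose they share an edge a. It is their only common edge, because two edges of a perfect matching determine the third.

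Extend an edge that meets a, and differs from a, to a perfect matching N. Then a∉N, so at least two edges of N meet a. These belong to neither M nor M′. The remaining edge of N cannot belong to both. So N has no edge in common with at least one of M and M′. The same argument applies to B.

**Step 3. There are only three arrays.**

Use two edge-disjoint perfect matchings of A as the rows and the columns of an array. Every B-edge is a diagonal of this array.

No row equals a column, so no cell has three vertices. The cell sizes in each line are therefore 1,1,1 or, in some order, 0,1,2. View the cells of size other than 1 as edges of the complete bipartite graph K₃,₃ between rows and columns. They form a subgraph with all degrees 0 or 2. This subgraph is empty, a 4-cycle or a 6-cycle, and the sizes 0 and 2 alternate along the cycle. Up to permuting rows and columns, the matrix of cell sizes is thus one of

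$$
\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad
\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad
\begin{pmatrix}1&2&0\\0&1&2\\2&0&1\end{pmatrix}.
$$

*The first array* has six diagonals, and B has at least six edges by Step 2. So B consists of all of them. As B determines the loom, the loom is 𝕃₃,₃.

*The second array* can be labelled as in (1). By Step 2, every vertex lies in at least two B-edges. Applied to the vertices 1 and 8, this shows that B contains all four triples {1,2,x} and {8,9,y} in (2). By part 1, B also contains the complements of the sets {1,2,x}∪{8,9,y}. These are the other four triples in (2). So the loom is 𝕍₃,₃.

*In the third array*, a diagonal uses either the three cells of size 1 or the three cells of size 2. A B-edge through a cell of size 1 is therefore isolated, contrary to Step 1.

Together with Section 3, this proves the theorem. ∎

## 5. Two supplements

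Section 4 used indecomposability only to exclude isolated edges. Hence every (3,3)-loom other than 𝕃₃,₃ and 𝕍₃,₃ is, up to interchanging its members, a composition of a (3,1)-loom and a (3,2)-loom. The following result [1, Theorem 7.3] completes the description.

**Proposition.** *In an (r,2)-loom (A,B), the graph B is a disjoint union of complete bipartite graphs with sides Xᵢ, Xᵢ′, where |Xᵢ| = |Xᵢ′| and Σ|Xᵢ| = r. The edges of A are all unions of one side from each component. In particular, ν(A) = τ\*(A) = 2 and ν(B) = τ\*(B) = r.*

*Proof.* Let σ(v) be the set of A-edges through v. A pair {u,v} belongs to B if and only if σ(v) = A∖σ(u). One direction is orthogonality. The other holds because such a pair covers A.

Group the vertices by the value of σ. Every vertex lies in a B-edge, so the classes come in complementary pairs Xᵢ, Xᵢ′, and B is the union of the complete bipartite graphs on these pairs. The minimum covers of B are obtained by taking a smallest side of each component. Every vertex lies in an A-edge, so the two sides have equal size. Thus A and B have matchings of sizes 2 and r, and ν ≤ τ\* ≤ τ finishes the proof. ∎

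Finally, we recall the deduction of the case r = 3 of the Gyárfás–Lehel conjecture, following the reduction in [1].

**Corollary.** *Cross-intersecting 3-partite hypergraphs A₀, B₀ with the same sides satisfy τ(A₀∪B₀) ≤ 4.*

*Proof.* Suppose not. Extend (A₀,B₀) to a maximal cross-intersecting pair (A,B) of 3-uniform hypergraphs on the vertex set of A₀∪B₀. Then τ(A∪B) ≥ 5.

For a∈A and b∈B, the set a∪b covers A∪B, so |a∩b| = 1. A cover of A with at most two vertices, together with any A-edge, would cover A∪B with at most four vertices. So τ(A) = 3, and likewise τ(B) = 3. By maximality, (A,B) is a (3,3)-loom, and it therefore has nine vertices. Some side then has at most three vertices, and this side covers A₀∪B₀, a contradiction. ∎
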